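\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{{\bf Proof}.\ }
\newcommand{\eop}{$\square$\vspace{.5cm}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Distinct distances among lattice points with no three on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szemer\'edi conjectured that $n$ points in the plane, no three
collinear, determine at least $\lfloor n/2\rfloor$ distances. We prove
the conjecture for integer points, in the stronger form that an average
point has at least $n/2$ distances to the others. For points with
rational squared distances we prove that there are at least $(5n-3)/12$
distances.
\end{abstract}

\maketitle

\section{Introduction}
A classical argument of Szemer\'edi, recorded by Erd\H os \cite{ER},
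shows that $n$ points in the plane with no three on a line determine at
least $(n-1)/3$ distinct distances. Szemer\'edi conjectured that the
right bound is $\lfloor n/2\rfloor$, the number given by the regular
$n$-gon. A stronger form of the problem asks for this many distances from
a single point. Altman \cite{AL} proved the conjecture for the vertices
of a convex polygon. The general bound was improved only recently.
\'Agoston and Bhowmick \cite{AB} refined it without changing the leading
term, and Bhowmick \cite{BH} raised it to $(1/3+1/200)n$ for $n\geq 4$.
If also no four points are on a circle, then McKenna has the bound
$(1/3+1/40)n$ for large $n$ (see \cite{BH}). We know of no better bound
for integer points. Here we settle both forms of the problem in that
case, with no restriction on the size of the coordinates.

Throughout, $P$ is a set of $n\geq 2$ points in the plane, no three
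collinear. For $p\in P$ let
\[
d(p)=|\{|a-p| : a\in P,\ a\neq p\}|,
\]
and let $D(P)$ be the number of distinct positive distances in $P$.

\begin{theorem}\label{thm:Q}
Suppose that the points of $P$ have rational coordinates or, more
generally, coordinates in a number field $K\subset\R$ of odd degree. Then
\[
\sum_{p\in P}d(p)\geq \frac{n^2}{2}.
\]
In particular, some point of $P$ has at least $n/2$ distinct distances
to the others.
\end{theorem}

Other lattices, the triangular lattice for example, are covered by our
second result.

\begin{theorem}\label{thm:K}
Suppose that the squared distances in $P$ are rational or, more
generally, lie in a number field $K\subset\R$ of odd narrow class number.
Then $D(P)\geq (5n-3)/12$.
\end{theorem}

The proofs arrange the points in a tree by means of a valuation, and
count isosceles triangles along the tree. They need a ramified valuation,
which does not always exist, so we do not prove the conjecture for
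arbitrary real points. The use of $2$-adic arguments in plane geometry
goes back at least to Monsky's theorem on dissections of a square
\cite{MO} and to Woodall's two-colouring of the rational plane \cite{WO}.

\section{Circles and valuations}
Let us call a circle {\em central} if its centre is in $P$ and it passes
through another point of $P$. The number of central circles is
$\sum_p d(p)$. The assumption on collinear points enters the counting
through Szemer\'edi's observation.

\begin{lemma}\label{lem:bis}
Two distinct points of $P$ lie on at most two common central circles.
\end{lemma}

\pf Such a circle is determined by its centre. The centre is on the
perpendicular bisector of the two points, and this line contains at most
two points of $P$. \eop

We identify the plane with $\C$. Let $L$ be a subfield of $\C$ closed
under complex conjugation. A {\em valuation} on $L$ is a map
$v:L\to\R\cup\{\infty\}$, infinite only at $0$, such that
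\[
v(zw)=v(z)+v(w),\qquad v(z+w)\geq\min(v(z),v(w)).
\]
We say that $v$ is {\em ramified} if $v(\bar z)=v(z)$ for every $z\in L$,
and $v(z-\bar z)>0$ whenever $v(z)=0$. The main example explains the
name.

\begin{lemma}\label{lem:prime}
Let $K\subset\R$ be a number field and let $L\subset\C$ be a non-real
quadratic extension of $K$. If a prime ideal $\mathfrak p$ of $K$
ramifies in $L$, then the valuation at the prime of $L$ above
$\mathfrak p$ is ramified.
\end{lemma}

\pf Conjugation is the nontrivial automorphism of $L$ over $K$. There is
only one prime above $\mathfrak p$, so conjugation preserves its
valuation $v$. The residue degree is one, so if $v(z)=0$, then
$v(z-c)>0$ for some $c\in K$. Then $v(\bar z-c)>0$ as well, and therefore
$v(z-\bar z)>0$. \eop

Under a ramified valuation a circle is concentrated near at most two
points.

\begin{lemma}\label{lem:circle}
Let $v$ be a ramified valuation on $L$, and let $p,a,b\in L$ satisfy
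$|a-p|=|b-p|\neq 0$. Then $v(a-p)=v(b-p)$, and
\[
v(b-a)>v(a-p)\quad\text{or}\quad v(b-(2p-a))>v(a-p).
\]
If $v(2)>0$, then the first inequality always holds.
\end{lemma}

\pf Put $\tau=(b-p)/(a-p)$. Since $\tau\bar\tau=1$ and
$v(\bar\tau)=v(\tau)$, we have $v(\tau)=0$, which is the first claim.
It follows that
\[
v(\tau-1)+v(\tau+1)=v(\tau^2-\tau\bar\tau)=v(\tau-\bar\tau)>0.
\]
So $\tau-1$ or $\tau+1$ has positive valuation. These two numbers differ
by $2$, hence both have positive valuation if $v(2)>0$. Multiplying them
by $a-p$ gives $b-a$ and $b-(2p-a)$. \eop

For a finite set $U\subset L$ with at least two elements, let
\[
m(U)=\min\{v(a-b): a,b\in U\}.
\]
The relation $v(a-b)>m(U)$ is an equivalence relation on $U$. We call its
classes the {\em parts} of $U$. There are at least two parts, and
$v(a-b)=m(U)$ whenever $a$ and $b$ are in different parts.

\section{The $v(2)>0$ case}
We derive Theorem \ref{thm:Q} from the following statement.

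\begin{theorem}\label{thm:two}
If $P\subset L$ and $L$ has a ramified valuation with $v(2)>0$, then
$\sum_p d(p)\geq n^2/2$.
\end{theorem}

Let us build a binary tree whose nodes are subsets of $P$. The root is
$P$, and the leaves are the single points. A node $U$ with $|U|\geq 2$
has two children. One is an arbitrarily chosen part of $U$, and the other
is the rest of $U$. We say that $U$ {\em splits} a circle if the circle
meets both children. Let $s(U)$ be the number of central circles split by
$U$, with $s(U)=0$ for a leaf.

\begin{lemma}\label{lem:node}
If the children of $U$ have sizes $x\geq y$, then
\[
s(U)\leq 2xy\qquad\text{and}\qquad s(U)\leq (n-x-y)y.
\]
\end{lemma}

\pf A circle split by $U$ contains points $a$ and $b$ from different
children. There are $xy$ such pairs, so Lemma \ref{lem:bis} gives the
first bound. If $p$ is the centre of the circle, then by Lemma
\ref{lem:circle}
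\[
v(a-p)<v(a-b)=m(U),
\]
and therefore $p\notin U$. This leaves $n-x-y$ possible centres. At most
$y$ circles with a given centre meet the smaller child. \eop

{\bf Proof of Theorem \ref{thm:two}.} Let $S(U)$ be the sum of $s$ over
$U$ and all nodes below it. Every pair of points of $U$ is separated at
exactly one of these nodes, so the first bound of Lemma \ref{lem:node}
gives
\begin{equation}\label{eq:pairs}
S(U)\leq |U|(|U|-1).
\end{equation}
We show by induction on $|U|$ that
\begin{equation}\label{eq:tree}
S(U)\leq \left(\frac n2-1\right)|U|.
\end{equation}
This holds for a leaf, since $n\geq 2$. Let $U$ have children $X$ and
$Y$, of sizes $x\geq y$. We apply (\ref{eq:pairs}) to $Y$ and the second
bound of Lemma \ref{lem:node} to $U$, and get
\[
S(U)\leq S(X)+y(y-1)+(n-x-y)y=S(X)+y(n-1-x).
\]
If $x\geq n/2$, then $n-1-x\leq n/2-1$, and (\ref{eq:tree}) follows from
the induction hypothesis for $X$. If $x<n/2$, then we apply
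(\ref{eq:pairs}) to $X$ instead:
\[
S(U)\leq x(x-1)+y(n-1-x)
=\left(\frac n2-1\right)(x+y)-(x-y)\left(\frac n2-x\right).
\]
The last product is nonnegative, so (\ref{eq:tree}) holds again.

In a binary tree, a set of $k\geq 1$ leaves meets both children of
exactly $k-1$ nodes. Thus a central circle with $k$ points of $P$
contributes $k-1$ to $S(P)$. The sum of $k$ over all central circles is
$n(n-1)$. Therefore
\[
\sum_{p\in P}d(p)=n(n-1)-S(P)\geq n(n-1)-\left(\frac n2-1\right)n
=\frac{n^2}2.
\]
\eop

{\bf Proof of Theorem \ref{thm:Q}.} Here $P\subset L=K(i)$. The degree of
$K$ is the sum of the products $ef$ over the primes above $2$, where $e$
is the ramification index and $f$ is the residue degree. The degree is
odd, so one of these primes, $\mathfrak p$, has odd $e$. On the other
hand $(1+i)^2=2i$, so every prime of $L$ above $2$ has even ramification
index over $\Q$. Hence $\mathfrak p$ ramifies in $L$, and Lemma
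\ref{lem:prime} and Theorem \ref{thm:two} apply. \eop

Theorem \ref{thm:two} is sharp whenever $n\geq 4$ is a power of two. The
prime $2$ is then totally ramified in the field generated by the $n$-th
roots of unity, and every vertex of the regular $n$-gon has $d(p)=n/2$.

\section{The general ramified case}
If $v(2)=0$, then a circle centred in one part can meet two other parts,
and the second bound of Lemma \ref{lem:node} fails. We use instead the
fact that different levels of the tree have no distance in common.

\begin{theorem}\label{thm:odd}
If $P\subset L$ and $L$ has a ramified valuation, then
$D(P)\geq (5n-3)/12$.
\end{theorem}

Consider the parts of $P$. For a central circle $C$, let $B(C)$ be the
number of unordered pairs in $C\cap P$ whose two points are in the same
part. We call $C$ {\em inner} if it meets the part containing its centre,
and {\em outer} otherwise.

\begin{lemma}\label{lem:outer}
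If $C$ is inner, then $C\cap P$ lies in the part containing the centre.
If $C$ is outer and has $k$ points of $P$, then
\begin{equation}\label{eq:outer}
1\geq \frac k2-\frac{B(C)}2.
\end{equation}
\end{lemma}

\pf Let $p$ be the centre. By Lemma \ref{lem:circle}, $v(a-p)$ is the
same for all $a\in C\cap P$, which gives the first claim. Suppose that
$C$ is outer and fix $a\in C\cap P$, so that $v(a-p)=m(P)$. By the same
lemma, every $b\in C\cap P$ is in the part of $a$ or satisfies
$v(b-(2p-a))>m(P)$. All points of the second kind are in one part. So $C$
meets at most two parts. Since $\binom j2\geq j-1$, we get
$B(C)\geq k-2$. \eop

We also need the inequality
\begin{equation}\label{eq:inner}
1\geq \frac{3k}4-\frac12\binom k2,
\end{equation}
which is equivalent to $(k-2)^2\geq 0$.

\medskip
{\bf Proof of Theorem \ref{thm:odd}.} We use induction on $n$. The case
$n=2$ is clear. Let $X$ be a largest part of $P$, and put
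$Y=P\setminus X$, $x=|X|$ and $y=|Y|\geq 1$. Let $D_0$ be the number of
distinct distances between $X$ and $Y$. Equal distances come from
differences of equal valuation, since $v(|z|^2)=2v(z)$. So none of these
$D_0$ distances occurs inside $X$, and
\begin{equation}\label{eq:levels}
D(P)\geq D_0+D(X).
\end{equation}

{\em Case 1: $x\leq n/3$.} Let $\sigma$ be the sum of the squares of the
sizes of the parts. Then $\sigma\leq n^2/3$. The outer circles have
$n^2-\sigma$ incidences with $P$, and the inner circles have $\sigma-n$.
By Lemma \ref{lem:bis}, the sum of $B(C)$ over all central circles is at
most $\sigma-n$. We sum (\ref{eq:outer}) over the outer circles and
(\ref{eq:inner}) over the inner ones, for which $B(C)=\binom k2$. This
gives
\[
nD(P)\geq \frac{n^2-\sigma}2+\frac{3(\sigma-n)}4-\frac{\sigma-n}2
=\frac{n^2}2-\frac{\sigma}4-\frac n4\geq \frac{5n^2-3n}{12}.
\]

{\em Case 2: $x>6n/7$.} There are at most $xD_0$ outer circles centred in
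$X$. All their points in $P$ belong to $Y$, and they have $xy$ incidences
with $Y$. By Lemma \ref{lem:bis}, the sum of $B(C)$ over these circles is
at most $y^2$. Summing (\ref{eq:outer}) and using $y<x/6$, we get
\[
D_0\geq \frac y2-\frac{y^2}{2x}\geq \frac{5y}{12}.
\]
Since $2\leq x<n$, the induction hypothesis gives $D(X)\geq (5x-3)/12$,
and (\ref{eq:levels}) completes this case.

{\em Case 3: $n/3<x\leq 6n/7$.} Now we count only the points of $X$ on
each circle. Let $T_X$ and $T_Y$ be the sums of $\binom{|C\cap X|}2$ over
the central circles $C$ centred in $X$ and in $Y$, respectively. By Lemma
\ref{lem:bis},
\[
T_X+T_Y\leq x(x-1).
\]
At most $xD(X)$ central circles centred in $X$ meet $X$, and they have
$x(x-1)$ incidences with $X$. Summing (\ref{eq:inner}) over them, we
obtain
\begin{equation}\label{eq:X}
D(X)\geq \frac{3(x-1)}4-\frac{T_X}{2x}\geq \frac{x-1}4+\frac{T_Y}{2x}.
\end{equation}
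Put $\beta=y/(2x)$, and let $\alpha$ be any number such that
\begin{equation}\label{eq:alpha}
1+\beta\binom k2\geq \alpha k\qquad\text{for all integers }k\geq 1.
\end{equation}
At most $yD_0$ circles centred in $Y$ meet $X$, and they have $xy$
incidences with $X$. Summing (\ref{eq:alpha}) over them and dividing by
$y$ gives $D_0+T_Y/(2x)\geq\alpha x$. Together with (\ref{eq:levels}) and
(\ref{eq:X}), this shows that
\begin{equation}\label{eq:sum}
D(P)\geq \alpha x+\frac{x-1}4.
\end{equation}

If $x\leq n/2$, then $1/2\leq\beta<1$, and we take $\alpha=(1+\beta)/2$.
Condition (\ref{eq:alpha}) becomes $(k-2)(\beta k-1)\geq 0$, which holds
for $k=1$ and for $k\geq 2$. By (\ref{eq:sum}),
\[
D(P)\geq \frac x2+\frac{n-1}4\geq\frac{5n-3}{12}.
\]

If $x>n/2$, then we take $\alpha=\sqrt{2\beta}-\beta/2$. Condition
(\ref{eq:alpha}) holds because $1+\beta k^2/2\geq k\sqrt{2\beta}$. By
(\ref{eq:sum}),
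\[
D(P)+\frac14\geq \sqrt{x(n-x)}+\frac{2x-n}4.
\]
The right side is concave in $x$. It equals $n/2$ at $x=n/2$, and it
equals $(4\sqrt6+5)n/28>n/2$ at $x=6n/7$. Hence $D(P)\geq n/2-1/4$, which
is more than we need. \eop

\section{The field of distances}
To apply Theorem \ref{thm:odd} we recover the field $L$ from the
distances.

\begin{lemma}\label{lem:field}
Let $n\geq 3$, and suppose that the ratios of the squared distances in
$P$ lie in a field $K\subset\R$. Then a similar copy of $P$ lies in a
non-real quadratic extension $L$ of $K$.
\end{lemma}

\pf After a similarity we have $0,1\in P$, and all squared distances are
in $K$. For $z,w\in P$ the number
\[
z\bar w+\bar zw=|z|^2+|w|^2-|z-w|^2
\]
is in $K$. Taking $w=1$ shows that $z+\bar z\in K$. Fix a non-real
$w\in P$. Since $w+\bar w$ and $w\bar w$ are in $K$, the field $L=K(w)$
is quadratic over $K$ and contains $\bar w$. For every $z\in P$,
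\[
(z-\bar z)(w-\bar w)=(z+\bar z)(w+\bar w)-2(z\bar w+\bar zw)\in K.
\]
So $z-\bar z\in L$, and therefore $z\in L$. \eop

{\bf Proof of Theorem \ref{thm:K}.} We may suppose that $n\geq 3$. Take
$L$ from Lemma \ref{lem:field}. By class field theory
\cite[Chapter VI]{NE}, if an abelian extension of $K$ is unramified at
every prime ideal, then its degree divides the narrow class number of
$K$. That number is odd, so some prime ideal ramifies in $L$. (For $K=\Q$
this only says that the discriminant of a quadratic field has a prime
factor.) Now Lemma \ref{lem:prime} and Theorem \ref{thm:odd} apply. \eop

When $K=\Q$ we have $L=\Q(\sqrt{-m})$ for a squarefree positive integer
$m$. If $m\not\equiv 3\pmod 4$, then $2$ ramifies, and Theorem
\ref{thm:two} gives both forms of the conjecture for these sets too.

Some arithmetic assumption is necessary in Theorem \ref{thm:Q}. In
Harborth's configuration (see \cite{FI}), a square with an equilateral
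triangle erected on each side, each of the eight points has $d(p)=3$.
There $K=\Q(\sqrt3)$ and $L=K(i)$, and no prime ideal of $K$ ramifies in
$L$. For such unramified extensions our method gives no improvement on
the earlier bounds.

\end{document}
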